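\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ricc}{\operatorname{Ric}}
\newcommand{\weyl}{\mathrm{W}}
\newcommand{\cott}{\mathrm{C}}
\newcommand{\bach}{\mathrm{B}}
\newcommand{\tens}{\mathrm{T}}
\newcommand{\KN}{\mathbin{\bigcirc\mspace{-15mu}\wedge\mspace{3mu}}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\textbf{Remark}}
\numberwithin{equation}{section}

\title[Non-vanishing curvature via polynomial deformations]
{Non-vanishing Weyl, Cotton and Bach tensors via polynomial deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Catino, Dameno and Mastrolia proved that every compact four-manifold carries a
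Riemannian metric whose Bach tensor has norm one at each point. We give a short
proof, consisting of one computation at a point and one dimension count. The
same argument proves their theorems on the self-dual Weyl tensor and on the
Cotton tensor. It does not need compactness, and it removes the exceptional
points from their result on the Cotton tensor.
\end{abstract}

\maketitle

\section{Introduction}

On a Riemannian manifold $(M,g)$ of dimension $n\geq3$, the Weyl tensor
$\weyl_g$ is the part of the curvature which is not determined by the Ricci
tensor $\ricc_g$ and the scalar curvature $S_g$. In terms of the
Kulkarni--Nomizu product $\KN$ and the Schouten tensor $\mathrm{A}_g$,
\[
\operatorname{Riem}_g=\weyl_g+\frac{1}{n-2}\,\mathrm{A}_g\KN g,
\qquad
\mathrm{A}_g=\ricc_g-\frac{S_g}{2(n-1)}\,g .
\]

Some conditions on these tensors restrict the topology of a closed manifold,
as happens for $S_g>0$ (\cite{gromlaw}) and, when $n\geq 4$, for
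$\weyl_g\equiv0$ (\cite{kuiper}). Others do not: Aubin (\cite{aubin})
constructed a metric with nowhere vanishing Weyl tensor on any compact manifold
of dimension $n\geq4$. Catino, Dameno and Mastrolia (\cite{cdm}) extended his
method to the two halves of the Weyl tensor in dimension four, to the Cotton
tensor and to the Bach tensor. Results of this kind supply conformal classes in
which certain variational problems are uniformly elliptic. They are the starting
point for the construction of weak harmonic Weyl metrics (\cite{cmmp}) and of
weak Bach-parallel metrics (\cite{brancadameno}).

The aim of this paper is to prove the four non-vanishing theorems of \cite{cdm}
by a single elementary argument. They are stated there for compact manifolds;
below, $M$ may be compact or not.

We begin with oriented four-manifolds, where the Hodge operator splits the Weyl
tensor into its self-dual and anti-self-dual parts,
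$\weyl_g=\weyl_g^++\weyl_g^-$.

\begin{theorem}\label{t-sd}
Every smooth oriented four-manifold $M$ has a Riemannian metric $\bar g$ with
\[
|\weyl^+_{\bar g}|^2_{\bar g}\equiv1\quad\text{on }M,
\]
and likewise with $\weyl^-$ in place of $\weyl^+$.
\end{theorem}

\begin{theorem}\label{t-mixed}
For each $t\in\RR$, every smooth oriented four-manifold $M$ has a Riemannian
metric $\bar g_t$ with
\[
|\weyl^+_{\bar g_t}+t\,\weyl^-_{\bar g_t}|^2_{\bar g_t}\equiv1\quad\text{on }M.
\]
\end{theorem}

For the Cotton tensor $\cott_g$, the result of \cite{cdm} assumes $n\geq4$ and
allows finitely many zeros. We obtain the following stronger form.

\begin{theorem}\label{t-cot}
Every smooth manifold of dimension $n\geq3$ has a Riemannian metric whose Cotton
tensor vanishes at no point.
\end{theorem}

The principal result concerns the Bach tensor $\bach_g$, which in dimension four
is an obstruction for $g$ to be conformal to an Einstein metric.

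\begin{theorem}\label{t-bac}
Every smooth four-manifold $M$ has a Riemannian metric $\bar g$ with
\[
|\bach_{\bar g}|^2_{\bar g}\equiv1\quad\text{on }M.
\]
\end{theorem}

The proofs in \cite{cdm} use Aubin's deformation $g+d\phi\otimes d\phi$, where
$\phi$ is a bump function on a small ball. For each tensor one expands the
deformed curvature, excludes the solutions of a polynomial system in different
regions of the ball, and repeats the construction over a finite cover. For the
Bach tensor the system has ten equations, and it is also checked by computer.

Our argument for the Bach tensor is as follows. Adding $x_1^4\,a$ to the metric,
where $a$ is a constant trace-free symmetric tensor in the three remaining
directions, changes the Bach tensor at the origin by a fixed non-zero multiple
of $a$. These tensors $a$ form a space of dimension five. Thus a zero of the Bach
tensor imposes at least five conditions, while a point of $M$ has only four
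coordinates. We place $M$ in a Euclidean space and conclude that almost every
small deformation with polynomial coefficients of degree at most four has no
zeros at all. The other tensors require only a different power of $x_1$.

The principle behind this count is classical. It is the easy case of parametric
transversality, and polynomial perturbations are the usual tool for proving
Thom's jet transversality theorem (\cite{thom}, \cite[Chapter II]{gg}). The
tensors $a$ are the transverse trace-free polarizations familiar from linearized
gravity. The closest application to curvature that we know is due to
Angulo-Ardoy (\cite{angulo}), who builds on the pointwise perturbations of
\cite{afgr}. He shows that, on a closed manifold, the Weyl tensor of a generic
metric (the Cotton--York tensor, if $n=3$) is transverse to a certain stratified
bundle containing the zero section; for $n\geq5$ this gives Aubin's theorem at
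once. Recently, Gong, Li and Matos (\cite[Proposition 5.3]{glm}) used an argument
of transversality type to make covariant derivatives of the Weyl tensor nowhere
zero, in their work on the Yamabe equation in high dimensions. We have not found
a proof of Theorem \ref{t-bac} in the literature other than that of \cite{cdm}.

Two choices keep the present proof short. First, we need only $n+1$ independent
conditions, and a single monomial provides them when $n\geq4$. Hence we never
describe the space of all possible values of a tensor, which depends on the
metric, nor prove that a linearization is onto it. Second, one
finite-dimensional family of metrics serves at all points of $M$. Hence there is
no cut-off function, iteration, jet bundle or Baire argument, and no
transversality theorem is invoked.

\section{The monomial deformation}

\subsection{Preliminaries}
Manifolds are smooth and second countable. We may assume that they have no
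boundary, since otherwise we can work on the double and restrict the metric. We
follow the conventions of \cite{cdm}: repeated indices are summed, a comma
denotes covariant differentiation, and in local coordinates
\begin{equation}\label{riem}
R_{ijkl}=\tfrac12\big(\partial_j\partial_kg_{il}+\partial_i\partial_lg_{jk}
-\partial_i\partial_kg_{jl}-\partial_j\partial_lg_{ik}\big)
+g_{st}\big(\Gamma^s_{jk}\Gamma^t_{il}-\Gamma^s_{jl}\Gamma^t_{ik}\big).
\end{equation}
With $R_{ik}=g^{jl}R_{ijkl}$, $S=g^{ik}R_{ik}$ and
$A_{ik}=R_{ik}-\frac{S}{2(n-1)}g_{ik}$, the Weyl, Cotton and Bach tensors are
\begin{align}
W_{ijkl}&=R_{ijkl}-\tfrac{1}{n-2}
\big(A_{ik}g_{jl}+A_{jl}g_{ik}-A_{il}g_{jk}-A_{jk}g_{il}\big),\label{weyl}\\
C_{ijk}&=A_{ij,k}-A_{ik,j},\label{cotton}\\
B_{ij}&=\tfrac{1}{n-2}\big(g^{ks}C_{jik,s}+g^{ks}g^{lt}R_{kl}W_{isjt}\big).
\label{bach}
\end{align}
If $n=4$ and $M$ is oriented, then in an orthonormal coframe $e^1,\dots,e^4$ we
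have, for $i,j\geq2$,
\begin{equation}\label{half}
W^\pm_{1i1j}=\tfrac12\big(W_{1i1j}\pm W_{1ikl}\big),
\end{equation}
where $k,l\geq2$ are defined by $\star(e^1\wedge e^j)=e^k\wedge e^l$.

Finally, let $n=4$ and let $f$ be a smooth positive function. The classical
conformal laws for the covariant tensors are $\weyl^\pm_{fg}=f\,\weyl^\pm_g$ and
$\bach_{fg}=f^{-1}\bach_g$ (see \cite{besse,cmbook}). Consequently
\begin{equation}\label{conf}
|\weyl^+_{fg}+t\,\weyl^-_{fg}|_{fg}=f^{-1}|\weyl^+_g+t\,\weyl^-_g|_g,
\qquad
|\bach_{fg}|_{fg}=f^{-2}|\bach_g|_g .
\end{equation}

\subsection{The deformation at a point}
Let $\mathcal A$ be the space of real symmetric $n\times n$ matrices
$a=(a_{ij})$ with zero trace and zero first row. Then
\begin{equation}\label{dim}
\dim\mathcal A=\frac{n(n-1)}2-1=\frac{(n+1)(n-2)}2\geq n+1
\qquad\text{if }n\geq4 .
\end{equation}
Let $g$ be any metric, and let $x_1,\dots,x_n$ be local coordinates centered at
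a point $p$ with $g_{ij}(p)=\delta_{ij}$; they need not be normal. For
$a\in\mathcal A$ and $m\in\{2,3,4\}$, put
\begin{equation}\label{def}
\wt g=g+h_a,\qquad h_a=-\frac{2}{m!}\,x_1^m\,a_{ij}\,dx_i\otimes dx_j .
\end{equation}
This is a metric near $p$, and we mark its curvature quantities with a tilde.

\begin{lemma}\label{l-point}
Let $n\geq3$. At the point $p$, for all $i,j\geq2$,
\begin{align*}
\wt W_{1i1j}&=W_{1i1j}+\tfrac{n-3}{n-2}\,a_{ij}&&\text{if }m=2,\\
\wt W^\pm_{1i1j}&=W^\pm_{1i1j}+\tfrac14\,a_{ij}&&\text{if }m=2\text{ and }n=4,\\
\wt C_{ij1}&=C_{ij1}+a_{ij}&&\text{if }m=3,\\
\wt B_{ij}&=B_{ij}+\tfrac1{n-2}\,a_{ij}&&\text{if }m=4.
\end{align*}
\end{lemma}

\begin{proof}
Write $O_r$ for a smooth function whose Taylor series at $p$ has no terms of
degree less than $r$. Set $\xi_i=\delta_{1i}$ and $\psi=x_1^{m-2}/(m-2)!$. The
two metrics differ by $O_m$, as do their inverses, and their Christoffel symbols
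differ by $O_{m-1}$. Hence \eqref{riem} gives
\begin{equation}\label{driem}
\wt R_{ijkl}-R_{ijkl}
=\psi\,\big(\xi_i\xi_ka_{jl}+\xi_j\xi_la_{ik}
-\xi_j\xi_ka_{il}-\xi_i\xi_la_{jk}\big)+O_{m-1}.
\end{equation}
We contract, using $g^{jl}=\delta_{jl}+O_1$, $a_{jj}=0$ and $\xi_ja_{jk}=0$. This
yields $\wt R_{ik}-R_{ik}=\psi\,a_{ik}+O_{m-1}$ and then $\wt S-S=O_{m-1}$, so
that
\begin{equation}\label{dschouten}
\wt A_{ik}-A_{ik}=\psi\,a_{ik}+O_{m-1}.
\end{equation}

If $m=2$, then $\psi=1$. Substituting \eqref{driem} and \eqref{dschouten} in
\eqref{weyl}, we find at $p$
\[
\wt W_{1i1j}-W_{1i1j}=a_{ij}-\tfrac1{n-2}\,a_{ij},\qquad
\wt W_{1ikl}-W_{1ikl}=0\qquad(i,j,k,l\geq2).
\]
Together with \eqref{half}, this proves the first two formulas.

If $m\geq3$, we substitute \eqref{dschouten} in \eqref{cotton}. The terms
containing Christoffel symbols change by $O_{m-2}$, and therefore
\begin{equation}\label{dcotton}
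\wt C_{ijk}-C_{ijk}=(\partial_1\psi)\,(a_{ij}\xi_k-a_{ik}\xi_j)+O_{m-2}.
\end{equation}
For $m=3$ we have $\partial_1\psi=1$, which proves the third formula.

For $m=4$ we have $\partial_1\psi=x_1$. In this case the metric, the Christoffel
symbols, the Riemann tensor and the Cotton tensor are all unchanged at $p$. By
\eqref{bach} and \eqref{dcotton}, at $p$,
\[
(n-2)(\wt B_{ij}-B_{ij})=\partial_k(\wt C_{jik}-C_{jik})
=\xi_k(a_{ji}\xi_k-a_{jk}\xi_i)=a_{ij}.\qedhere
\]
\end{proof}

\section{A general form of Aubin's result}

By Whitney's theorem (\cite[Theorem 6.15]{lee}), every manifold $M$ embeds in
some $\RR^N$. As $\RR^N$ is diffeomorphic to a ball, we may regard $M$ as a
bounded submanifold of $\RR^N$. Let $g_0$ be the induced metric or, if $M$ is
compact, any metric on $M$.

Let $\mathcal P$ be the vector space of symmetric $(0,2)$-tensor fields on
$\RR^N$ whose coefficients are polynomials of degree at most four, and let
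$d=\dim\mathcal P<\infty$. Since $M$ is bounded and $g_0$ is at least a positive
constant times the induced metric, there is an open ball $U\subset\mathcal P$
centered at $0$ such that
\[
g_h:=g_0+h|_{TM}
\]
is a Riemannian metric on $M$ for every $h\in U$.

\begin{theorem}\label{t-gen}
Let $n\geq4$. Let $\tens$ be one of the tensors $\weyl$, $\cott$, $\bach$ or, if
$n=4$ and $M$ is oriented, one of $\weyl^\pm$. Then, for Lebesgue almost every
$h\in U$, the tensor $\tens_{g_h}$ vanishes at no point of $M$.
\end{theorem}

The case $\tens=\weyl$ contains Aubin's theorem.

\begin{proof}
We must show that the projection to $U$ of
\[
Z=\{(p,h)\in M\times U:\ \tens_{g_h}(p)=0\}
\]
has measure zero.

\medskip
\noindent\textbf{Step 1: $n+1$ independent equations.}
Fix $(p,h)\in Z$. Choose affine functions $x_1,\dots,x_n$ on $\RR^N$ which vanish
at $p$ and whose differentials restrict to a $g_h$-orthonormal basis of $T_p^*M$.
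They are local coordinates on $M$ near $p$, with $(g_h)_{ij}(p)=\delta_{ij}$.
Because they are affine, the tensors $h_a$ of \eqref{def} belong to $\mathcal P$.
Here we take $m=2$ for $\weyl$ and $\weyl^\pm$, $m=3$ for $\cott$, and $m=4$ for
$\bach$.

For $(p',h')\in M\times U$ near $(p,h)$, let $F(p',h')$ be the list of the
components of $\tens_{g_{h'}}(p')$ in these coordinates. Then $F$ is a smooth map
into a Euclidean space. By Lemma \ref{l-point}, applied to the metric $g_h$, the
entries of $F(p,h+h_a)-F(p,h)$, for small $a\in\mathcal A$, include all the
numbers $c\,a_{ij}$ with $i,j\geq2$, where $c\neq0$ is a constant. Thus the linear
map $a\mapsto dF_{(p,h)}(0,h_a)$ is injective on $\mathcal A$, and \eqref{dim}
gives
\begin{equation}\label{rank}
\operatorname{rank}dF_{(p,h)}\geq n+1 .
\end{equation}

\medskip
\noindent\textbf{Step 2: the dimension count.}
By \eqref{rank}, some $n+1$ components of $F$ have linearly independent
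differentials at $(p,h)$. By the implicit function theorem, their common zero set
in an open neighborhood $V$ of $(p,h)$ is a submanifold of dimension
\[
(n+d)-(n+1)=d-1,
\]
and this submanifold contains $Z\cap V$. Countably many such neighborhoods cover
$Z$, so $Z$ lies in a countable union of $(d-1)$-dimensional submanifolds of
$M\times U$.

Each of these projects to a null set in the $d$-dimensional space $\mathcal P$.
Indeed, its projection is a countable union of Lipschitz images of
$(d-1)$-dimensional cubes, and such an image is covered by $O(\varepsilon^{1-d})$
balls of radius $\varepsilon$, whose total volume is $O(\varepsilon)$.
\end{proof}

\section{Proof of Theorems \ref{t-sd} and \ref{t-mixed}}

\begin{proof}
Theorem \ref{t-gen} gives a metric $g$ such that $\weyl^+_g$ has no zeros. The
tensors $\weyl^+_g$ and $\weyl^-_g$ are orthogonal, so the function
\[
f_t=|\weyl^+_g+t\,\weyl^-_g|_g
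=\big(|\weyl^+_g|_g^2+t^2|\weyl^-_g|_g^2\big)^{1/2}
\]
is positive and smooth. By \eqref{conf}, the metric $\bar g_t=f_t\,g$ satisfies
Theorem \ref{t-mixed}. The choice $t=0$ gives Theorem \ref{t-sd} for $\weyl^+$,
and reversing the orientation gives it for $\weyl^-$.
\end{proof}

\section{Proof of Theorem \ref{t-cot}}

\begin{proof}
For $n\geq4$, which is the range considered in \cite{cdm}, this is Theorem
\ref{t-gen} with $\tens=\cott$.

For $n=3$ the same proof applies once \eqref{rank} is checked. Now
$\dim\mathcal A=2$, so in Step 1 we use two monomials and add to $g_h$ the tensor
\[
-\tfrac13\big(x_1^3\,a_{ij}+x_2^3\,b_{ij}\big)\,dx_i\otimes dx_j\in\mathcal P,
\]
where $a\in\mathcal A$ and $b$ is symmetric with zero trace and zero second row.
Applying \eqref{dcotton} once for each monomial, we see that $C_{ijk}(p)$ changes
by
\[
a_{ij}\delta_{1k}-a_{ik}\delta_{1j}+b_{ij}\delta_{2k}-b_{ik}\delta_{2j}.
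\]
Suppose that this is zero for all $i,j,k$. Taking $i=1$ and $k=2$ gives
$b_{11}=b_{13}=0$, hence $b=0$; taking $k=1$ then gives $a=0$. The pairs $(a,b)$
form a space of dimension $4=n+1$, so \eqref{rank} holds.
\end{proof}

\section{Proof of Theorem \ref{t-bac}}

\begin{proof}
Theorem \ref{t-gen} gives a metric $g$ such that $\bach_g$ has no zeros. The
function $f=|\bach_g|_g^{1/2}$ is then positive and smooth. By \eqref{conf}, the
metric $\bar g=f\,g$ satisfies
\[
|\bach_{\bar g}|_{\bar g}=f^{-2}|\bach_g|_g\equiv1 .\qedhere
\]
\end{proof}

\begin{rem}
A finite union of null sets is null, so almost every $h\in U$ works for all the
tensors of Theorem \ref{t-gen} at the same time. If $M$ is closed, then $g_0$ is
arbitrary and $g_h\to g_0$ smoothly as $h\to0$; moreover, having no zeros is an
open condition. Hence, on a closed manifold of dimension $n\geq4$, the metrics
for which none of these tensors has a zero form an open and dense set in the
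$C^\infty$ topology.
\end{rem}

\begin{thebibliography}{99}

\bibitem{angulo}
P.~Angulo-Ardoy,
\emph{On the set of metrics without local limiting Carleman weights},
arXiv:1509.02127 (2015).

\bibitem{afgr}
P.~Angulo-Ardoy, D.~Faraco, L.~Guijarro and A.~Ruiz,
\emph{Obstructions to the existence of limiting Carleman weights},
Anal. PDE \textbf{9} (2016), 575--595.

\bibitem{aubin}
T.~Aubin,
\emph{M\'etriques riemanniennes et courbure},
J. Differential Geom. \textbf{4} (1970), 383--424.

\bibitem{besse}
A.~L.~Besse,
\emph{Einstein Manifolds}, Springer, 1987.

\bibitem{brancadameno}
L.~Branca and D.~Dameno,
\emph{On the Bach tensor and quadratic curvature functionals},
arXiv:2610.08628 (2026).

\bibitem{cdm}
G.~Catino, D.~Dameno and P.~Mastrolia,
\emph{Some canonical metrics via Aubin's local deformations},
J. Math. Pures Appl. \textbf{191} (2024), 103624; arXiv:2206.11016.

\bibitem{cmbook}
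G.~Catino and P.~Mastrolia,
\emph{A Perspective on Canonical Riemannian Metrics},
Progress in Mathematics 336, Birkh\"auser, 2020.

\bibitem{cmmp}
G.~Catino, P.~Mastrolia, D.~D.~Monticelli and F.~Punzo,
\emph{Four-dimensional closed manifolds admit a weak harmonic Weyl metric},
Commun. Contemp. Math. \textbf{25} (2023).

\bibitem{gg}
M.~Golubitsky and V.~Guillemin,
\emph{Stable Mappings and Their Singularities},
Graduate Texts in Mathematics 14, Springer, 1973.

\bibitem{glm}
L.~Gong, Y.~Y.~Li and A.~Matos,
\emph{On the sharp vanishing order of the Weyl tensor at a blow-up point for the
Yamabe equation in all dimensions},
arXiv:2611.33646 (2026).

\bibitem{gromlaw}
M.~Gromov and H.~B.~Lawson, Jr.,
\emph{Spin and scalar curvature in the presence of a fundamental group.~I},
Ann. of Math. (2) \textbf{111} (1980), 209--230.

\bibitem{kuiper}
N.~H.~Kuiper,
\emph{On conformally-flat spaces in the large},
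Ann. of Math. (2) \textbf{50} (1949), 916--924.

\bibitem{lee}
J.~M.~Lee,
\emph{Introduction to Smooth Manifolds}, 2nd ed.,
Graduate Texts in Mathematics 218, Springer, 2013.

\bibitem{thom}
R.~Thom,
\emph{Un lemme sur les applications diff\'erentiables},
Bol. Soc. Mat. Mexicana (2) \textbf{1} (1956), 59--71.

\end{thebibliography}

\end{document}
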